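\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}
\title[Counting multiplicity-free primitive ideals]{Counting the multiplicity-free primitive ideals of rigid nilpotent orbits by characteristic polynomials}
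\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification.} Primary 17B35. Secondary 17B08, 17B25, 17B63.}

\begin{abstract}
Six rigid nilpotent orbits in the exceptional complex Lie algebras have imperfect centralisers. Premet and Stewart completed the proof that each of the corresponding finite $W$-algebras has exactly two $1$-dimensional representations, so that each orbit carries exactly two multiplicity-free primitive ideals. We give a short proof of their theorem. The lower bound is an earlier result of Premet. We obtain the upper bound, by hand and for all six orbits, from the characteristic polynomials of a few small matrices over the Poisson abelianisation of the Slodowy slice.
\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra with adjoint group $G$, and let $\{e,h,f\}$ be an $\fsl_2$-triple in $\g$. Write $\cO$ for the orbit of $e$, $C(e)$ for the centraliser of the triple in $G$, and $\Gamma$ for the component group of $C(e)$. Let $\cX_\cO$ be the set of primitive ideals of $U(\g)$ with associated variety $\overline{\cO}$. An ideal $I\in\cX_\cO$ is {\it multiplicity-free} if $\overline{\cO}$ has coefficient $1$ in the associated cycle of $U(\g)/I$.

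Such ideals can be counted with the finite $W$-algebra $U(\g,e)$ of \cite{Pr02,GG}. Work of Premet and Losev gives a bijection between $\cX_\cO$ and the $\Gamma$-orbits of finite-dimensional simple $U(\g,e)$-modules, under which an orbit consisting of $k$ modules of dimension $d$ gives an ideal of multiplicity $kd^2$; see \cite{Lo10,Lo11} and \cite[2.2]{Pr14}. Thus, if $\cE$ denotes the set of $1$-dimensional representations of $U(\g,e)$, then $\cE^\Gamma$ parametrises the multiplicity-free ideals in $\cX_\cO$.

Premet \cite[Theorem~A]{Pr14} proved that $\cE$ is never empty, and that for rigid $e$ it is a single point if and only if the centraliser $\g_e$ is perfect. By work of Yakimova and de Graaf (see \cite[\S1]{Pr14}), the rigid orbits for which $\g_e$ is not perfect are those of Table~\ref{t:orbits}. For these orbits, therefore, $|\cE|\ge 2$.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.4}
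\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$\g$ & ${\rm G}_2$ & ${\rm F}_4$ & ${\rm E}_7$ & ${\rm E}_8$ & ${\rm E}_8$ & ${\rm E}_8$\\
\hline
$\cO$ & $\widetilde{\rm A}_1$ & $\widetilde{\rm A}_2+{\rm A}_1$ & $({\rm A}_3+{\rm A}_1)'$ & ${\rm A}_3+{\rm A}_1$ & ${\rm A}_5+{\rm A}_1$ & ${\rm D}_5({\rm a}_1)+{\rm A}_2$\\
\hline
\end{tabular}
\vspace{6pt}
\caption{The six orbits.}\label{t:orbits}
\end{table}

The opposite inequality was established by computer for the first three orbits by Goodwin, R\"ohrle and Ubly \cite{GRU}, and for the fourth by Ubly \cite{U}. Premet and Stewart \cite{PS} settled the last two, and so obtained the theorem that we prove here.

\medskip

\noindent{\bf Theorem~A.} {\it For each orbit $\cO$ in Table~\ref{t:orbits} we have $|\cE|=|\cE^\Gamma|=2$. Hence exactly two ideals in $\cX_\cO$ are multiplicity-free.}

\medskip

The proof in \cite{PS} looks for a relation of degree $8$ in the Poisson algebra $\cP=\gr U(\g,e)$. It expands commutators of PBW generators and evaluates one coefficient for each orbit, using the structure constants of ${\rm E}_8$ and, for ${\rm D}_5({\rm a}_1)+{\rm A}_2$, a GAP computation. We keep the idea of finding a relation in $\cP$, but we compute no individual Poisson bracket. Let $A$ be the quotient of $\cP$ by the ideal generated by all brackets, and let $U(\g,e)^{\rm ab}$ be the largest commutative quotient of $U(\g,e)$. Our argument gives the following sharper statement.

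\medskip

\noindent{\bf Theorem~B.} {\it For each orbit in Table~\ref{t:orbits} we have $A\cong\CC[s]/(s^2)$ and $U(\g,e)^{\rm ab}\cong\CC\times\CC$.}

\medskip

The Slodowy slice has a tautological $A$-point $x\in\g\otimes A$, and the vanishing of the brackets says that every element of $\g_e$ lifts to an element commuting with $x$. This forces $x$ into a small classical subalgebra in which $e$ is regular, and then constrains its characteristic polynomial. For ${\rm A}_5+{\rm A}_1$, for instance, that polynomial is $T^6+aT^4+bT^2+c$. One summand of $\g$ gives $a^2=3b$ and another gives $a^2=4b$, so that $a^2=0$. The upper bound uses only the root system and the fact that $\Gamma=\{1\}$. It needs no structure constants, no description of $\g_e$ or $[\g_e,\g_e]$, and no result of \cite{GRU,U,PS}. As in \cite{PS}, the lower bound is quoted from \cite{Pr14}. We work over $\CC$ throughout and do not revisit the modular application given in \cite{PS}.

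The algebra $A$ was used by Topley \cite{To} to study $\cE$ in classical types, and that paper also relates slices in $\g$ to slices in fixed-point subalgebras. Our divisibility conditions are in the spirit of the description of sheets in classical Lie algebras by invariant factors; compare \cite{IH}. The treatment of an exterior power in Lemma~\ref{l:three} borrows a device from Schubert calculus \cite{LT,GS}.

\section{Notation and preliminaries}

\subsection{Lifting the centraliser}
Let $(\,\cdot\,,\,\cdot\,)$ be the Killing form, $\g(i)$ the $i$-eigenspace of $\operatorname{ad}h$, and $\cS=e+\g_f$. The functions $F_u=(u,\,\cdot\,)$ with $u\in\g_e$ are linear coordinates on $\cS$, and we grade $\CC[\cS]$ by putting $\deg F_u=i+2$ for $u\in\g_e\cap\g(i)$. The slice has a Poisson structure whose leaves are the components of its intersections with the adjoint orbits, equipped with the restriction of the Kirillov--Kostant form. For the Kazhdan filtration, $\cP\cong\CC[\cS]$ as graded Poisson algebras; see \cite[3.1 and Theorem~4.1]{GG}. The associated graded of the commutator ideal of $U(\g,e)$ contains all Poisson brackets, so
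\begin{equation}\label{e:bound}
|\cE|\le\dim U(\g,e)^{\rm ab}\le\dim A.
\end{equation}

The algebra $A$ is graded with $A_0=\CC$; put $A_+=\bigoplus_{j>0}A_j$. Let $M$ be a finite-dimensional module for our $\fsl_2$-triple. The {\it weight} of a vector means its $h$-eigenvalue. We grade $M_A=M\otimes A$ by adding weights in $M$ to degrees in $A$. A {\it lift} of a weight vector $v\in M$ is a homogeneous element of $M_A$ congruent to $v$ modulo $A_+M_A$. By the graded Nakayama lemma, a homogeneous map between graded free modules of finite rank over $A$ or $\cP$ is bijective if it is so modulo the augmentation ideal.

The inclusion $\cS\hookrightarrow\g$ is an element $x\in\g\otimes\cP$, homogeneous of degree $2$. Its image in $\g_A$, which we also call $x$, is a lift of $e$.

\begin{Lemma}\label{l:lift}
Every weight vector $u\in\g_e$ has a lift $\tilde u\in\g_A$ with $[x,\tilde u]=0$. If $u$ has weight $0$, then $[x,u]=0$ in $\g_A$.
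\end{Lemma}

\begin{proof}
This is Dirac's description of the bracket on $\cS$. Put $\q=[f,\g]=\g_f^\perp$. Since $\g=[e,\q]\oplus\g_f$, Nakayama's lemma shows that $\operatorname{ad}x$ induces a bijection $\q\otimes\cP\to(\g/\g_f)\otimes\cP$. So there is a unique $\tilde u\in u+\q\otimes\cP$ with $[x,\tilde u]\in\g_f\otimes\cP$. It is homogeneous and $\tilde u(e)=u$. If $u$ has weight $0$ then it centralises $e$ and $f$, whence $\tilde u=u$.

Let $\xi\in\cS$, and let $[\xi,y]\in\g_f$ be a tangent vector to the leaf through $\xi$. The Kirillov--Kostant form pairs it with $[\xi,\tilde u(\xi)]$ to give
$$([\xi,y],\tilde u(\xi))=([\xi,y],u)=dF_u([\xi,y]).$$
Hence $\pm[x,\tilde u]$ is the Hamiltonian vector field of $F_u$. Its coordinates are the brackets $\{F_u,F_v\}$ with $v\in\g_e$, and these vanish in $A$.
\end{proof}

\subsection{Passing to a classical subalgebra}
From now on $\cO$ is one of the six orbits. We number the simple roots $\alpha_i$ as in \cite{B}. For the set of nodes $J$ in Table~\ref{t:m}, let $L$ be the standard Levi subgroup, let $\lv=\Lie(L)$, and let $\m\subseteq[\lv,\lv]$ be the indicated subalgebra with its natural embedding.

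\begin{table}[htb]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|}
\hline
$\cO$ & $J$ & $[\lv,\lv]$ & $\m$\\
\hline
$\widetilde{\rm A}_1$ & $\{1\}$ & $\fsl_2$ & $\fsl_2$\\
$\widetilde{\rm A}_2+{\rm A}_1$ & $\{3,4\}\cup\{1\}$ & $\fsl_3\oplus\fsl_2$ & $\fso_3\oplus\fsl_2$\\
$({\rm A}_3+{\rm A}_1)'$, ${\rm A}_3+{\rm A}_1$ & $\{2,4,5\}\cup\{1\}$ & $\fsl_4\oplus\fsl_2$ & $\fsp_4\oplus\fsl_2$\\
${\rm A}_5+{\rm A}_1$ & $\{2,4,5,6,7\}\cup\{1\}$ & $\fsl_6\oplus\fsl_2$ & $\fsp_6\oplus\fsl_2$\\
${\rm D}_5({\rm a}_1)+{\rm A}_2$ & $\{1,2,3,4,5\}\cup\{7,8\}$ & $\fso_{10}\oplus\fsl_3$ & $(\fso_7\oplus\fso_3)\oplus\fso_3$\\
\hline
\end{tabular}
\vspace{6pt}
\caption{The subalgebras $\m$.}\label{t:m}
\end{table}

We take $\{e,h,f\}$ to be a principal triple in $\m$. It has the required Bala--Carter label, because it is regular in each factor $\fsl_n$ and has Jordan type $(7,3)$ in $\fso_{10}$. In ${\rm E}_7$ the highest root vector has weight $1$, so we get $({\rm A}_3+{\rm A}_1)'$ and not the even orbit $({\rm A}_3+{\rm A}_1)''$.

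Let $V$ be the natural module of the first simple factor of $\m$. When further factors are present, let $V_2$ be the $2$-dimensional simple module of the second and $V_3$ the $3$-dimensional simple module of the third.

\begin{Lemma}\label{l:gen}
We have $x\in\m_A$. Writing $\chi_M\in A[T]$ for the characteristic polynomial of $x$ on $M_A$, the algebra $A$ is generated by the coefficients of $\chi_V$ and, when they are defined, of $\chi_{V_2}$ and $\chi_{V_3}$. Moreover, $A_j=0$ unless $4$ divides $j$.
\end{Lemma}

\begin{proof}
As $\g$ has no outer automorphisms, its Chevalley involution $\theta$ lies in $G$. It acts by $-1$ on the centre of $\lv$, and by an outer automorphism on each simple ideal of $\lv$ other than $\fsl_2$. Each such ideal has outer automorphism group of order $2$, and its intersection with $\m$ is the fixed algebra of an outer involution. So $\m=\lv^\sigma$ for some $\sigma\in L\theta$. Both $\sigma$ and the centre of $L$ lie in $C(e)$, and therefore $\g^{C(e)}\subseteq\m$.

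For our six orbits $C(e)$ is connected \cite[13.1]{Ca}. By Lemma~\ref{l:lift}, $x$ commutes with its Lie algebra $\g_e\cap\g(0)$. Hence $x\in\m_A$, which means that $A$ is a quotient of $\CC[e+\m_f]$. By Kostant's theorem \cite[Theorem~7]{Ko}, restriction identifies $\CC[\m]^{\m}$ with $\CC[e+\m_f]$. The simple factors of $\m$ have type ${\rm B}$ or ${\rm C}$, so the stated coefficients generate the invariants. Each of these characteristic polynomials is even or odd in $T$, and its $i$-th coefficient has degree $2i$. This gives the last claim.
\end{proof}

\subsection{Lifting Jordan blocks}
We say that an $\m$-module {\it occurs} if it is isomorphic to a direct summand of $\g$. Such modules are easy to find. Let $\beta$ be a long root outside the root system of $\lv$ with $\langle\beta,\alpha_j^\vee\rangle\ge0$ for all $j\in J$. Then no $\beta+\alpha_j$ with $j\in J$ is a root, so $\g_\beta$ generates a simple $[\lv,\lv]$-module with highest weight $\sum_{j\in J}\langle\beta,\alpha_j^\vee\rangle\varpi_j$. We say that $\beta$ {\it gives} this highest weight. Roots will sometimes be written as strings of coefficients of $\alpha_1,\ldots,\alpha_8$.

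\begin{Lemma}\label{l:block}
Suppose that $M\otimes N$ occurs. Let $g\in A[T]$ satisfy $g\equiv T^n$ modulo $A_+$ and $g(x)N_A=0$, and suppose that $e^{n-1}N\ne0$. Then every weight vector $v\in M$ with $e^nv=0$ has a lift killed by $g(x)$.
\end{Lemma}

\begin{proof}
We have $e^nN=0\ne e^{n-1}N$, so $N$ has a simple $\fsl_2$-summand of dimension $n$, with lowest weight vector $w$ say. Define $\eta\colon N\to M$ by $\eta(e^iw)=e^iv$ on this summand and by zero on an $\fsl_2$-stable complement. Then $\eta$ is a weight vector of $\Hom(N,M)$ killed by $e$. All finite-dimensional $\m$-modules are self-dual, so $\Hom(N,M)$ occurs. Apply Lemma~\ref{l:lift} to $\eta$ and project onto this summand of $\g$. Since $x\in\m_A$, we obtain a lift $\tilde\eta\colon N_A\to M_A$ commuting with $x$. The vector $\tilde\eta(w)$ is the required lift of $v$.
\end{proof}

Suppose now that $e$ has a single Jordan block on $M$, of size $m$, and let $v_0$ be a lowest weight vector. By Nakayama's lemma $v_0,xv_0,\ldots,x^{m-1}v_0$ is a basis of $M_A$, so $M_A\cong A[T]/(\chi_M)$. Comparing degrees, we see that for $k<m$ every lift of $e^kv_0$ has the form
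\begin{equation}\label{e:cyclic}
(x^k+a_1x^{k-1}+\cdots+a_k)v_0,\qquad a_i\in A_{2i}.
\end{equation}

\begin{Lemma}\label{l:div}
Let $M$ and $v_0$ be as above and let $1\le n\le m$. If $e^{m-n}v_0$ has a lift killed by $x^n$, then $T^n$ divides $\chi_M$. This is the case if $M\otimes N$ occurs for some $N$ with $x^nN_A=0$ and $e^{n-1}N\ne0$. In particular, $T$ divides $\chi_M$ if $M$ occurs.
\end{Lemma}

\begin{proof}
By (\ref{e:cyclic}) the lift is $g(x)v_0$ with $g$ monic of degree $m-n$. Then $T^ng$ is a monic multiple of $\chi_M$ of degree $m$, so it equals $\chi_M$. The other statements follow from Lemma~\ref{l:block}, the last by taking $N$ trivial.
\end{proof}

We now show, orbit by orbit, that $A$ is generated by one element of square zero.

\section{Handling the four smaller orbits}

\subsection{Types ${\rm G}_2$ and ${\rm F}_4$}
In type ${\rm G}_2$ write $\chi_V=T^2-s$, so that $s$ generates $A$. The root $-\alpha_2$ gives $3\varpi_1$, so $S^3V$ occurs. By Lemma~\ref{l:div}, $T$ divides $\chi_{S^3V}=(T^2-s)(T^2-9s)$. Hence $s^2=0$.

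In type ${\rm F}_4$ the highest root gives $\varpi_1$ and $-\alpha_2$ gives $\varpi_1+2\varpi_3$, so $V_2$ and $S^2V\otimes V_2$ occur. The even polynomial $\chi_{V_2}$ is divisible by $T$, hence equals $T^2$. Thus $x^2$ kills $(V_2)_A$, and $A$ is generated by $s$, where $\chi_V=T(T^2-s)$. Let $M$ be the $5$-dimensional simple $\fso_3$-summand of $S^2V$. Lemma~\ref{l:div} with $N=V_2$ shows that $T^2$ divides $\chi_M=T(T^2-s)(T^2-4s)$. Again $s^2=0$.

\subsection{A relation coming from the exterior square}
The next lemma covers the two orbits of type ${\rm A}_3+{\rm A}_1$ and also the orbit ${\rm A}_5+{\rm A}_1$.

\begin{Lemma}\label{l:two}
Suppose that $\m=\fsp_{2n}\oplus\fsl_2$ with $n\in\{2,3\}$. Then $\chi_V=(T^2-s)^n$ for some $s\in A_4$, and $s$ generates $A$.
\end{Lemma}

\begin{proof}
The highest root of ${\rm E}_7$ (viewed in ${\rm E}_8$ if necessary) gives $\varpi_1$, and $-\alpha_3$ gives $\varpi_1+\varpi_4$. So $V_2$ and $\wedge^2V\otimes V_2$ occur. As before, $\chi_{V_2}=T^2$.

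For the rest of the proof regard $e$, $h$ and $x$ as operators on $V_A$. The symplectic form identifies $\wedge^2V$ with the space of self-adjoint operators on $V$, on which $\m$ acts by commutators. The operator $y=-\frac14(he+eh)$ is self-adjoint of weight $2$, and $[e,y]=e^2$. Thus $[e,[e,y]]=0$, and Lemma~\ref{l:block} with $N=V_2$ provides a lift $\tilde y$ such that $z=[x,\tilde y]$ commutes with $x$. Now $zv_0$ is a lift of $e^2v_0$. Since $A_2=0$, (\ref{e:cyclic}) gives $zv_0=(x^2-s)v_0$ with $s\in A_4$, and hence $z=x^2-s$. Therefore
$$\tr\big(x^j(x^2-s)\big)=\tr\big(x^j[x,\tilde y]\big)=0\qquad\mbox{for all }j\ge0.$$
So $\tr x^{2j}=2ns^j$, while odd powers of $x$ have trace zero. Newton's identities yield $\chi_V=(T^2-s)^n$, and $s$ generates $A$ by Lemma~\ref{l:gen}.
\end{proof}

If $n=2$, then $-\alpha_6$ gives $\varpi_5$ in both ${\rm E}_7$ and ${\rm E}_8$, so $V$ occurs. By Lemma~\ref{l:div}, $T$ divides $(T^2-s)^2$, and $s^2=0$.

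\section{Handling the orbit ${\rm A}_5+{\rm A}_1$}

Here $\dim V=6$. Write $\chi_V=T^6+aT^4+bT^2+c$. By Lemma~\ref{l:two} we have $a=-3s$ and $b=3s^2$, where $s$ generates $A$. Thus $a^2-4b=-3s^2$, and the following lemma shows that $s^2=0$.

\begin{Lemma}\label{l:three}
We have $a^2=4b$.
\end{Lemma}

\begin{proof}
The root $-11221111$ gives $\varpi_5$, so $\wedge^3V^*$ occurs. Let $v_0\in V$ be a lowest weight vector, put $v_i=e^iv_0$ for $0\le i\le5$, and let $\xi_0,\ldots,\xi_5$ be the dual basis. Consider the weight vector
$$\phi=\xi_1\wedge\xi_2\wedge\xi_3-\xi_0\wedge\xi_2\wedge\xi_4+\xi_0\wedge\xi_1\wedge\xi_5.$$
It is killed by $e$. Indeed, writing $v_{ijk}=v_i\wedge v_j\wedge v_k$, it is enough for reasons of weight to note that $\phi$ vanishes on $ev_{014}=v_{024}+v_{015}$ and on $ev_{023}=v_{123}+v_{024}$. By Lemma~\ref{l:block} with $N$ trivial, $\phi$ lifts to an $x$-invariant alternating trilinear form $\tilde\phi$ on $V_A$. Consequently
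$$\ell(X_1^iX_2^jX_3^k)=\tilde\phi(x^iv_0,x^jv_0,x^kv_0)$$
defines an $A$-linear map $\ell\colon B\to A$, where
$$B=A[X_1,X_2,X_3]\big/\big(X_1+X_2+X_3,\ \chi_V(X_1),\ \chi_V(X_2),\ \chi_V(X_3)\big).$$

In $B[T]$ write $\prod_i(T-X_i)=T^3-pT-q$, so that $q=X_1X_2X_3$. The remainder of $\chi_V$ on division by this cubic is
$$(p^2+ap+b)\,T^2+(2p+a)q\,T+(q^2+c).$$
It vanishes at $X_1$, $X_2$ and $X_3$. By Cramer's rule its coefficients are killed by the Vandermonde determinant $\Delta=\prod_{i<j}(X_j-X_i)$. Hence
$$(a^2-4b)\,q\Delta=\big((2p+a)^2-4(p^2+ap+b)\big)\,q\Delta=0.$$
On the other hand $q\Delta=\det(X_i^j)_{1\le i,j\le3}$, so $\ell(q\Delta)=6\,\tilde\phi(xv_0,x^2v_0,x^3v_0)$. This element of $A$ is homogeneous and congruent to $6$ modulo $A_+$, so it equals $6$. Applying $\ell$ to the last display gives $a^2=4b$.
\end{proof}

\section{Handling the orbit ${\rm D}_5({\rm a}_1)+{\rm A}_2$}

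\subsection{A spinor killed by $x$}
Here $\dim V=7$. Let $\Sigma$ be the spin module of $\fso_7$. On restriction to $\fso_7\oplus\fso_3$, the natural module of $\fso_{10}$ becomes $V\oplus S^2V_2$ and both half-spin modules become $\Sigma\otimes V_2$. The roots $-11233321$, $-01122210$ and $-\alpha_6$ give $\varpi_2$, $\varpi_1+\varpi_8$ and $\varpi_5+\varpi_7$ respectively. So the following modules occur:
\begin{equation}\label{e:three}
\Sigma\otimes V_2,\qquad V_3\otimes S^2V_2,\qquad \Sigma\otimes V_2\otimes V_3.
\end{equation}
The weights of $\Sigma$ are $\frac12(\pm6\pm4\pm2)$, so as an $\fsl_2$-module it is the sum of a $7$-dimensional simple module and a trivial module $\CC\phi$.

\begin{Lemma}\label{l:spinor}
We have $\chi_{V_2}=T^2$ and $\chi_{V_3}=T^3$, and $\phi$ has a lift $\tilde\phi$ with $x\tilde\phi=0$.
\end{Lemma}

\begin{proof}
Write $\chi_{V_2}=T^2-r$. Lemma~\ref{l:block}, applied to the first module in (\ref{e:three}) with $g=\chi_{V_2}$, gives a lift $\tilde\phi$ with $x^2\tilde\phi=r\tilde\phi$. Put $\psi=x\tilde\phi$. Both $\psi$ and $x-e$ have degree $2$ and coefficients in $A_+$. Since $A_+$ begins in degree $4$, they involve only weights $\le-2$. The weight $0$ part of the equation $x\psi=r\tilde\phi$ therefore reads $e\psi_{-2}=r\phi$, where $\psi_{-2}$ is the component of $\psi$ of weight $-2$. As $\phi\notin e\Sigma$, we get $r=0$.

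Now $x\psi=0$. If $\psi$ were nonzero, its component of highest weight would be killed by $e$. But $e$ is injective on negative weight spaces, so $\psi=0$.

Finally, $x^2$ kills $(V_2)_A$, so $x^3$ kills $(S^2V_2)_A$. Lemma~\ref{l:div}, applied to the second module in (\ref{e:three}), gives $\chi_{V_3}=T^3$.
\end{proof}

\subsection{Finding the quadratic relation}
Write $\chi_V=T^7+aT^5+bT^3+cT$. By Lemmas~\ref{l:gen} and \ref{l:spinor}, $A$ is generated by $a$, $b$ and $c$.

Clifford multiplication $v\mapsto v\cdot\phi$ is an $\fsl_2$-map $V\to\Sigma$, which is nonzero because non-isotropic vectors act invertibly. Hence $\Sigma=V\cdot\phi\oplus\CC\phi$, and by Nakayama's lemma the map
\begin{equation}\label{e:clifford}
V_A\oplus A\longrightarrow\Sigma_A,\qquad (v,t)\longmapsto v\cdot\tilde\phi+t\tilde\phi,
\end{equation}
is a graded isomorphism. Since $x\tilde\phi=0$, it commutes with $x$ acting by zero on the summand $A$.

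By Lemma~\ref{l:spinor} and the binomial formula, $x^4$ kills $(V_2\otimes V_3)_A$, whereas $e^3(V_2\otimes V_3)\ne0$. Let $v_0\in V$ be a lowest weight vector. Lemma~\ref{l:block}, applied to the third module in (\ref{e:three}), shows that $(e^3v_0)\cdot\phi$ has a lift killed by $x^4$. Its component in $V_A$ under (\ref{e:clifford}) is a lift of $e^3v_0$ killed by $x^4$. By Lemma~\ref{l:div}, $T^4$ divides $\chi_V$. That is, $b=c=0$.

An element of $\fso_7$ with eigenvalues $0,\pm t_1,\pm t_2,\pm t_3$ on $V$ has eigenvalues $\frac12(\pm t_1\pm t_2\pm t_3)$ on $\Sigma$. The corresponding sums of fourth powers are $2\sum t_i^4$ and $\frac12\sum t_i^4+3\sum_{i<j}t_i^2t_j^2$. Expressing these invariants in the coefficients of the characteristic polynomial and evaluating at $x$, we get
$$\tr_V x^4=2a^2-4b,\qquad \tr_\Sigma x^4=\tfrac12a^2+2b.$$
The two traces agree by (\ref{e:clifford}). Hence $a^2=4b=0$, and $a$ generates $A$.

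\subsection{Completing the proofs of Theorems~A and B}
In all six cases $A$ is generated by one element of square zero, so $\dim A\le2$. Together with (\ref{e:bound}) and the lower bound of \cite[Theorem~A]{Pr14} this gives
$$2\le|\cE|\le\dim U(\g,e)^{\rm ab}\le\dim A\le2.$$
Equality holds throughout, which proves Theorem~B and shows that $|\cE|=2$. Since $\Gamma=\{1\}$ we have $\cE^\Gamma=\cE$, and this set parametrises the multiplicity-free ideals in $\cX_\cO$. Theorem~A follows. \qed

\end{document}
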